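\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Rp}{\mathcal R^+}
\newcommand{\E}{\mathcal E}
\newcommand{\eucl}{g_{\mathrm{eucl}}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The space $\Rp(M)$ in codimension two]{On the homotopy type of the space $\Rp(M)$: codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D17, 57R65, 53C21}

\begin{abstract}
We extend Chernysh's theorem on spaces of positive scalar curvature metrics to submanifolds of codimension two, with a cone in place of the torpedo. Let $N\subset M^n$ be such a submanifold, with trivial normal bundle. If $n\ge5$ and $N$ has framed dual spheres, the space of positive scalar curvature metrics on $M$ is weakly equivalent to the space of those that agree near $N$ with a fixed metric of any given cone angle at most $2\pi$. For a cone angle larger than $2\pi$ the latter space is weakly contractible, for all $M$ and $N$ with $n\ge3$.
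\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lohkamp \cite{Loh92}, the metrics of negative scalar curvature on a closed manifold of dimension at least $3$ form a contractible space. The space $\Rp(M)$ of metrics of positive scalar curvature (psc) can be empty or very complicated, and much of what is known about it rests on surgery \cite{GL80}.

The basic result is due to Chernysh \cite{Che04}. Let $N\subset M$ be a closed submanifold of codimension $k\ge3$ with trivial normal bundle. Fix any metric $g_N$ on $N$ and a torpedo metric $g_0$ on $D^k$ such that $g_N+g_0$ is psc. Then the psc metrics equal to $g_N+g_0$ on a tubular neighborhood of $N$ form a subspace homotopy equivalent to $\Rp(M)$. Other accounts were given by Walsh \cite{Wal13} and by Ebert and Frenck \cite{EF21}. Korda\ss{} \cite{Kor18} allowed nontrivial normal bundles and other curvature conditions. Ebert and Wiemeler \cite{EW24} used this to show that $\Rp(M^n)\simeq\Rp(S^n)$ for every simply connected spin psc manifold of dimension $n\ge5$. All these versions of the theorem require $k\ge3$.

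This paper treats $k=2$. A two-dimensional torpedo ends in a flat cylinder, so $g_N+g_0$ can be psc only if $g_N$ is. To keep $N$ and $g_N$ arbitrary we open the cylinder into a cone, and let the cap shrink to the tip.

Let $M^n$, $n\ge3$, be closed and connected, and let $N^{n-2}\subset M$ be a nonempty closed submanifold with a tubular neighborhood $\tau\colon N\times\R^2\to M$. Fix a metric $g_N$ on $N$, a number $\beta>0$, and a metric
\[
g_0=dr^2+f(r)^2d\theta^2,\qquad f\text{ smooth and odd},\quad f'(0)=\beta,
\]
such that the scalar curvature of $g_N+g_0$ has a positive limit at $r=0$. For example, $f(r)=\beta K^{-1}\sin Kr$ will do if $K$ is large. The metric $g_0$ has cone angle $2\pi\beta$. We put
\[
\Rp_\beta(M):=\{g\text{ psc on }M\setminus N\mid \tau^*g=g_N+g_0\text{ near }N\},
\]
with the colimit of the $C^\infty$-topologies over the neighborhoods of $N$. For $\beta\le1$ the tip of $g_0$ can be rounded off. This gives a map $\Rp_\beta(M)\to\Rp(M)$ in the homotopy category, defined precisely after Proposition~\ref{spaces}.

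A \emph{framed dual sphere} for a component of $N$ is an embedded $2$-sphere with trivial normal bundle which meets $N$ transversally in exactly one point, this point lying on the given component. Our main result is the following.

\begin{thm}\label{main}
Let $n\ge5$ and $0<\beta\le1$. Suppose that each component of $N$ has a framed dual sphere. Then the rounding map
\[
\Rp_\beta(M)\longrightarrow\Rp(M)
\]
is a weak homotopy equivalence.
\end{thm}

The hypothesis holds if the meridians of $N$ are null-homotopic in $M\setminus N$, and either the universal cover of $M$ is spin or that of $M\setminus N$ is not. For instance, if $M$ is a spin psc manifold and $M\setminus N$ is simply connected, then Theorem~\ref{main} and \cite{EW24} give $\Rp_\beta(M)\simeq\Rp(S^n)$. For arbitrary $N$ we get a surgery theorem.

\begin{thm}\label{surgery}
Let $n\ge5$ and $0<\beta\le1$. Let $M'\supset N$ be obtained from $M$ by surgery on one meridian of each component of $N$, framed by $\tau$. Then $\Rp_\beta(M')$ is weakly equivalent to $\Rp(M)$.
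\end{thm}

The hypothesis of Theorem~\ref{main} cannot be omitted. Take $M=S^2\times T^{n-2}$ and $N=\{\text{four points}\}\times T^{n-2}$. A metric in $\Rp_{1/2}(M)$ would lift to a smooth psc metric on the branched double cover $T^n$, and there is none \cite{GL80b}. The bound on $\beta$ is also sharp, and we determine the homotopy type for all remaining angles.

\begin{thm}\label{large}
If $\beta>1$, then $\Rp_\beta(M)$ is weakly contractible, and in particular nonempty, for all $M$ and $N$ as above.
\end{thm}

The closest earlier work in codimension two is the following. Li and Mantoulidis \cite{LM19} showed that cone angles at most $2\pi$ do not change the Yamabe type, so that $\Rp_\beta(M)\neq\emptyset$ implies $\Rp(M)\ne\emptyset$ for $\beta\le1$. They also gave an example in which this fails for larger angles. The case $\beta=1$ of Theorem~\ref{main} is local, needs no dual spheres, and is close to the local flexibility theorem of B\"ar and Hanke \cite{BH22}. Spaces of psc metrics with singularities were studied by Botvinnik and Walsh \cite{BW21}, and circle links by Botvinnik and Rosenberg \cite{BR18}. The spaces there are defined by a cylindrical boundary condition. We do not treat the limiting case $\beta=0$ of a cylindrical torpedo, and we fix the metric only near $N$, not on a tube of prescribed size. We also do not claim that dual spheres are necessary for every single pair $(M,N)$.

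Here is the idea of the proof of Theorem~\ref{main}. Let the cone angle vary along $N$. It can always be raised, and it can be lowered near any submanifold of $N$ of positive codimension. Hence it can be made small outside a disc $D\subset N$. We cannot lower it on $D$. Instead we do surgery on $\partial D$, which has codimension three in $M$. This splits $D$ off as part of a sphere, along which we make the metric smooth, and replaces it by a new disc with small angle. A symmetry argument identifies this operation with surgery on a meridian, and the dual sphere makes that surgery an equivalence.

Several ideas are borrowed. Logarithmic cutoffs are used as in \cite{BH22}. Lemma~\ref{models} shrinks orbits in the manner of Lawson and Yau \cite{LY74}. B\"ar and Hanke \cite{BH25} proved related contractibility theorems for invariant metrics, also by deformations near the cores of handles. Theorem~\ref{large} follows Lohkamp's scheme of inserting many copies of a local model \cite{Loh94}.

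Scalar curvature is written $\kappa$. A \emph{family} is always continuously parameterized by a compact space, and positive constants $c,C$ are uniform over it. We fix a cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write $\chi_0$ for $\chi(r/r_0)$, where $r$ is the radius in the tube at hand and the small number $r_0$ is chosen before all other constants. To prove that $A\subset X$ is a weak equivalence, we deform each map of pairs $(S,\partial S)\to(X,A)$ into $A$, where $S$ is a closed ball of any dimension.

\section{The Gromov--Lawson construction with symmetry}

\subsection{Known results}

We use three facts.

(A) \emph{An $O(k)$-invariant metric on $D^k$, $k\ge3$, with $\kappa>\kappa_0$ can be deformed among such metrics, near the center only, until it contains a round cylinder $S^{k-1}\times I$ of arbitrarily small radius around the center.} This is the Gromov--Lawson construction at a point; see \cite[\S2]{Che04} and \cite[\S3]{EF21}.

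(B) \emph{If $\gamma_\lambda$ is a family of smooth paths of psc metrics on a closed manifold, then $\gamma_{h(t)}+dt^2$ is psc whenever $h'$ and $h''$ are small enough} \cite{Gaj87}, \cite[\S2]{EF21}.

(C) Let $\phi\colon P\times\R^k\to V$ be an open embedding, where $P$ is a point or a unit sphere and $k\ge3$. Call a metric \emph{standard along $\phi$} if on $P\times D^k$ it is the product of $P$ with a fixed torpedo of radius $1$. \emph{Every map $(S,\partial S)\to(\text{psc metrics},\text{standard psc metrics})$ deforms into the standard metrics, by a deformation with compact support in the image of $\phi$} \cite{Che04,EF21}. The theorem is stated there for compact $V$, but its proof changes the metrics only inside the tube.

For a space $X$ of metrics we write $X_\phi$ for the standard ones. Replacing $S^j\times D^k$ by the standard $D^{j+1}\times S^{k-1}$ defines the \emph{surgery map} on $X_\phi$. By (C), applied on the surgered manifold, it is a weak equivalence if $j\ge2$.

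\subsection{Straightening a family along a submanifold}

We need a version of the construction that respects symmetries.

\begin{lem}\label{straight}
Let $P\times\R^k\subset V$ be a tubular neighborhood of a closed manifold $P$, with $k\ge2$. Let $g_s$ be a family of smooth psc metrics on $V$, inducing metrics $g_{P,s}$ on $P$. There is a deformation through psc metrics, supported arbitrarily near $P$, with the following properties.
\begin{enumerate}
\item[(i)] At the end the metrics equal $g_{P,s}+g_1$ near $P$, where $g_1$ is $O(k)$-invariant and independent of $s$.
\item[(ii)] If $k\ge3$, then $g_1$ can be taken to contain a round cylinder of arbitrarily small radius around the origin.
\item[(iii)] If some $g_s$ is invariant, on the region where the deformation takes place, under a map in $\mathrm{Diff}(P)\times O(k)$, then it stays so.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h_s=g_{P,s}+\eucl$. There is a unique automorphism $A_s(v,z)=(v+T_sz,U_sz)$ of $TP\oplus\R^k$, with $U_s$ positive and symmetric, such that $A_s^*g_s=h_s$ along $P$. Let $A_{s,t}=(1-t)\mathrm{Id}+tA_s$. The flow of the vector field $\chi_0\dot A_{s,t}A_{s,t}^{-1}(0,z)$ fixes $P$ and has derivative $A_{s,t}$ along it. After pulling back by this flow, $g_s=h_s+e_s$ with $e_s=O(r)$.

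Let $\varrho=(r^2+\delta^2)^{1/2}$. On $\R^k$ we have, for $0<\alpha\le1$,
\begin{equation}\label{sub}
\Delta\varrho^\alpha\ge\alpha(k-2+\alpha)\varrho^{\alpha-2}.
\end{equation}
First deform $g_s$ to $g_s-t\eps\chi_0\varrho^{1/2}\eucl$, $0\le t\le1$. At $h_s$, the linearized scalar curvature in the direction $u(z)\eucl$ is $-(k-1)\Delta u$. The $i$-th derivatives of $\varrho^{1/2}$ are $O(\varrho^{1/2-i})$, and $g_s-h_s=O(r)$. So, where $\chi_0=1$, the scalar curvature increases by at least
\[
t\eps\,(c\varrho^{-3/2}-C\varrho^{-1}).
\]
This is at least $\frac c2t\eps\varrho^{-3/2}$ on a fixed small tube. Outside that tube the perturbation is $O(\eps)$ in $C^2$, uniformly in $\delta$. We fix $\eps$ so that all these metrics are psc.

Next subtract $t\chi(r/\delta)e_s$. This changes $\kappa$ by $O(\delta^{-1})$, and only on $\{r\le2\delta\}$, where $\kappa\ge c\eps\delta^{-3/2}$. So the metrics stay psc if $\delta$ is small. On $\{r\le\delta\}$ the result is $g_{P,s}+(1-\eps\varrho^{1/2})\eucl$, which proves (i). For (ii) apply (A) with $\kappa_0=-\min\kappa(g_{P,s})$. Each step is natural, which gives (iii).
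\end{proof}

\section{Edge metrics}

\subsection{Warped products with circle fiber}

The group $O(2)$ acts near $N$ through $\tau$.

\begin{defn}
An \emph{edge metric} is a smooth metric on $M\setminus N$ which, on $\{0<r<\rho\}$ for some $\rho>0$, has the form
\[
g=\bar g+b^2d\theta^2.
\]
Here $\bar g$ is a smooth metric on $N\times(-\rho,\rho)$ invariant under $r\mapsto-r$, and $b/r$ is smooth, positive and even in $r$. The \emph{angle} of $g$ is the function $\beta_g=|db|_{\bar g}$ on $N$.
\end{defn}

Thus the geometric cone angle is $2\pi\beta_g$. The definition depends only on the action near $N$. An edge metric extends smoothly over the open subsets of $N$ on which $\beta_g=1$, and every smooth metric that is $O(2)$-invariant near $N$ is an edge metric of angle $1$. The edge metrics with a given angle function form a convex set.

Near $N$ we have $\kappa(g)=\kappa(\bar g)-2\bar\Delta b/b$. This extends smoothly over $N$, and we call $g$ psc if it is positive on all of $M$. Let $\E_\beta(M)$ and $\E_{\le\beta}(M)$ be the spaces of psc edge metrics with $\beta_g\equiv\beta$ and $\beta_g\le\beta$, topologized as colimits over $\rho$. All members of a family have a common $\rho$.

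For a smooth positive invariant function $\psi$ put $g^\psi=\bar g+\psi^2b^2d\theta^2$. This metric has angle $\psi\beta_g$, and
\begin{equation}\label{psi}
\kappa(g^\psi)=\kappa(g)-2\psi^{-1}L_2\psi,\qquad L_\nu u:=\bar\Delta u+\nu\langle d\log b,du\rangle .
\end{equation}
We note two consequences.

First, with $\psi=1-\eps\chi_0$ and $\eps$ small, any psc family can be deformed so that all its angles strictly decrease.

Second, a constant $\psi$ does not change $\kappa$. So if $g$ has a constant angle $\beta$ near a submanifold $P\subset N$, we may apply Lemma~\ref{straight} to the smooth invariant metric $g^{1/\beta}$ near $P$, and then multiply the lengths of the circles by $\beta$ again. We call this \emph{straightening $g$ along $P$}.

For an even function $w(r)$, parity gives
\begin{equation}\label{radial}
L_\nu w=|dr|^2(w''+\nu w'/r)+O(r|w'|).
\end{equation}

\subsection{Raising the angle}

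Put $w_\delta=\delta(r^2+\delta^2)^{-1/2}$. Then $r|w_\delta'|\le w_\delta\le1$, and
\begin{equation}\label{bump}
w_\delta''+2w_\delta'/r=-3\delta^{-2}w_\delta^5 .
\end{equation}

\begin{lem}\label{raise}
Let $g_s$ be a family of psc edge metrics and $\beta'_s$ a family of smooth functions on $N$. Suppose that, for each $s$, either $\beta'_s>\beta_{g_s}$ everywhere or $\beta_s'=\beta_{g_s}$. Then there is a psc deformation, supported arbitrarily near $N$, along which the angle moves linearly to $\beta'_s$.
\end{lem}

\begin{proof}
Let $\lambda=\beta'_s/\beta_{g_s}-1$. We use $g_s^\psi$ with $\psi=1+t\lambda\chi_0w_\delta$. Where $\chi_0\neq1$ the perturbation is $O(\delta)$ in $C^2$. Where $\chi_0=1$, formulas \eqref{radial} and \eqref{bump} give
\[
-L_2(\lambda w_\delta)\ge c\lambda\delta^{-2}w_\delta^5-C\|\lambda\|_{C^2}\,w_\delta .
\]
By \eqref{psi} there is $\eta>0$ such that the metrics are psc for all $s$ with $\|\lambda\|_{C^2}\le\eta$, for every small $\delta$. The parameters with $\|\lambda\|_{C^2}\ge\eta$ form a compact set, on which $\lambda$ has a positive lower bound. For them the right side is negative only where $w_\delta^4\le C\delta^2$. Hence it is at least $-C\delta^{1/2}$, and a small $\delta$ works.
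\end{proof}

The deformation keeps every symmetry of $g_s$ that preserves $r$, $\beta'_s$ and the circles.

\begin{prop}\label{spaces}
For every $\beta>0$, the inclusions
\[
\Rp_\beta(M)\subset\E_\beta(M)\subset\E_{\le\beta}(M)\qquad\text{and}\qquad\E_1(M)\subset\Rp(M)
\]
are weak equivalences.
\end{prop}

\begin{proof}
For the last inclusion, use Lemma~\ref{straight} with $P=N$. For the second, take a family over $(S,\partial S)$, apply $\psi=1-\eps(1-|s|)\chi_0$, and then use Lemma~\ref{raise} with $\beta'_s=\beta$.

For the first, let $W\subset\E_\beta(M)$ consist of the metrics which near $N$ are a product of $g_N$ and a rotationally symmetric metric. Straighten a family $(S,\partial S)\to(\E_\beta(M),W)$ along $N$. The members over $\partial S$ stay in $W$. Near $N$ the metrics become $g_{N,s}+dr^2+b(r)^2d\theta^2$, where $r$ now denotes arc length. Put
\[
w=\frac1m\sum_{i=1}^m w_{2^{-i}\delta},\qquad\psi=1-t\eps\chi_0(1-w).
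\]
The angle is unchanged, since $w(0)=1$. By \eqref{psi}--\eqref{bump}, $\kappa$ drops by at most $C\eps$, so we can fix $\eps$, independently of $m$ and $\delta$, such that the metrics stay psc. At $t=1$ we have
\begin{equation}\label{gain}
\kappa\ge\frac{c\,\eps}{m\,(r^2+4^{-m}\delta^2)}\qquad\text{on }\{r\le\delta\}.
\end{equation}
Also $r|w'|\le C/m$. Let $u$ be a fixed cutoff in the variable $m^{-1}\log_2(\delta/r)$, equal to $0$ for $r\ge\delta$ and to $1$ for $r\le2^{-m}\delta$. On the fiber, $|du|^2+|\Delta u|\le Cm^{-2}r^{-2}$. Now replace $g_{N,s}$ by $g_{N,s}+tu(r)(g_N-g_{N,s})$. This changes $\kappa$ by at most $C(1+|du|^2+|\Delta u|)$, and only on $\{r\le\delta\}$. The bound \eqref{gain} dominates this if $m$ is large and then $\delta$ is small. So $W\subset\E_\beta(M)$ is a weak equivalence.

Finally, take a family $(S,\partial S)\to(W,\Rp_\beta(M))$. After a radial isotopy the fiber metrics are $dr^2+b_s^2d\theta^2$, with $b_s-f=O(r^3)$. Choose a cutoff $u$ of small support, equal to $1$ near $0$, with $r|u'|+r^2|u''|\le\eta$. For $b=b_s+tu(f-b_s)$ we have
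\[
b''/b=(1-tu)\,b_s''/b_s+tu\,f''/f+O(\eta+r^2).
\]
So this deformation is psc for small $\eta$. It ends in $\Rp_\beta(M)$ and preserves that subspace.
\end{proof}

For $\beta\le1$, the \emph{rounding map} is defined by the inclusions
\[
\Rp_\beta(M)\subset\E_{\le1}(M)\supset\E_1(M)\subset\Rp(M),
\]
of which the last two are weak equivalences. On a family it is realized by Lemma~\ref{raise} with $\beta'_s=1$, which replaces the tip of $g_0$ by a smooth rotationally symmetric cap.

\subsection{Lowering the angle}

\begin{lem}\label{lower}
Let $P\subset N$ be a closed submanifold of codimension $k\ge3$ in $M$. Every family of psc edge metrics has a psc deformation along which the angle does not increase at any point, and at whose end the angle on $P$ is as small as we please.
\end{lem}

\begin{proof}
For an invariant function $\varphi\ge0$ supported near $P$, consider
\[
\tilde g=e^{2\varphi}\bar g+e^{\varphi}b^2d\theta^2=e^{2\varphi}g^\psi,\qquad\psi=e^{-\varphi/2}.
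\]
Its angle is $e^{-\varphi/2}\beta_g$. Put
\[
\nu=\frac{2n-4}{2n-3},\qquad\gamma=\frac{(n-1)(n-3)+\frac12}{2n-3},\qquad u=e^{\gamma\varphi}.
\]
Both constants are positive. Formula \eqref{psi} and the formula for a conformal change give
\[
e^{2\varphi}\kappa(\tilde g)=\kappa(g)-(2n-3)\bigl(L_\nu\varphi+\gamma|d\varphi|^2\bigr)=\kappa(g)-\frac{2n-3}{\gamma}\,\frac{L_\nu u}{u}.
\]

Let $\xi$ be the $\bar g$-distance from $P$, which has codimension $k-1$ in $N\times(-\rho,\rho)$. Then $\bar\Delta\xi=(k-2)/\xi+O(1)$. In normal coordinates around $P$, the function $b$ is a linear coordinate times a smooth positive function, so $\langle d\log b,d\xi\rangle=1/\xi+O(1)$. Therefore
\[
L_\nu\,\xi^{-\nu/2}=\tfrac\nu2\bigl(3-k-\tfrac\nu2\bigr)\xi^{-\nu/2-2}+O(\xi^{-\nu/2-1}),
\]
which is negative near $P$. Hence $v=\chi(\xi/r_0)\,\xi^{-\nu/2}$ satisfies $L_\nu v\le C$ off $P$.

Given $T>0$, choose a smooth concave function $\Theta$ on $[0,\infty)$ which is the identity near $0$ and equals $T$ for large arguments. The function $u=1+t\Theta(\eps v)$ is smooth, equals $1+tT$ near $P$, and satisfies $L_\nu u\le C\eps$. For small $\eps$ this gives a psc deformation, and $T$ is arbitrary.
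\end{proof}

\begin{cor}\label{spine}
Let $N$ be connected, let $D\subset N$ be a closed disc, and let $\beta>0$. Every family of psc edge metrics can be deformed, without increasing $\max\beta_{g_s}$ for any $s$, until $\beta_{g_s}<\beta$ on $N\setminus\inn D$.
\end{cor}

\begin{proof}
The manifold $N\setminus\inn D$ is built from handles of index at most $n-3$. Suppose that the angles are less than $\beta$ on the union $N_i$ of the first $i$ handles. The core of the next handle lies in an embedded sphere of the same dimension in $N$. By Lemma~\ref{lower} we can make the angles less than $\beta$ on this core too, and hence on a neighborhood of its union with $N_i$. An isotopy of $N$ carries $N_{i+1}$ into that neighborhood. Extend the isotopy to $M$, equivariantly near $N$, and pull the metrics back.
\end{proof}

\subsection{Two surgeries on a ball}

Let $n\ge5$, and let $G=O(n-2)\times O(2)$ act on the ball $B$ of radius $3$ in $\R^{n-2}\times\R^2$. The unit spheres
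\[
\sigma=S^{n-3}\times0,\qquad\mu=0\times S^1
\]
are orbits, and we give them their invariant framings. View $B$ as the complement of a small ball around a pole of $S^n\subset\R^{n-2}\times\R^2\times\R$, with $\sigma$ and $\mu$ in the equator. Surgery on $\sigma$ turns $S^n$ into the double of $D^{n-2}\times S^2$. Surgery on $\mu$ turns it into the double of $S^{n-2}\times D^2$. Both are $S^{n-2}\times S^2$ with the product action, whose four fixed points are permuted transitively by equivariant diffeomorphisms. So the two surgeries turn $B$ into the same $G$-manifold $B'$, relative to the boundary. The fixed set of $O(2)$ is a disc in $B$. In $B'$ it is the disjoint union of a disc and a sphere $\Sigma\cong S^{n-2}$.

A \emph{model metric of angle $\beta$} on $B$ or $B'$ is a $G$-invariant psc metric which is an edge metric of constant angle $\beta$ along the fixed disc, is smooth elsewhere, and equals $(g_{S^{n-1}}+dt^2)^\beta$ on a collar of the boundary. A torpedo with rescaled circles is an example on $B$.

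\begin{lem}\label{models}
\begin{enumerate}
\item[(i)] Two families of model metrics on $B$, or on $B'$, with the same angles $\beta(s)$ are homotopic through such families.
\item[(ii)] For given angles $\beta(s)$ there is a family of model metrics on $B$ that are standard along $\mu$. There is a model metric of angle $1$ on $B$ that is standard along $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m=n-3\ge2$. An invariant metric has the form $g=\check g+a^2g_{S^m}$, and
\[
\kappa(g)=\kappa(\check g)+m(m-1)\frac{1-|da|^2}{a^2}-2m\frac{\check\Delta a}{a}.
\]
By parity, each of the three terms is bounded, also near the edge. For $\lambda\in[0,1]$ put
\[
F(a)=\lambda a+(1-\lambda)\,\eps\tanh(a/\eps),\qquad g_{[\lambda]}=\check g+F(a)^2g_{S^m}.
\]
The function $F$ is odd and $F'(0)=1$, so $g_{[\lambda]}$ has the same regularity and angle as $g$. For $a\ge0$ it is concave, so $y=aF'/F$ satisfies $0\le F'\le y\le1$. We compute
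\begin{align*}
\kappa(g_{[\lambda]})-\kappa(g)={}&m(m-1)\Bigl(\frac{1-F'^2}{F^2}-(1-y^2)\frac{1-|da|^2}{a^2}\Bigr)\\
&+2m(1-y)\frac{\check\Delta a}{a}-2m\frac{F''}{F}|da|^2\\
\ge{}&\frac{1-F'}{F^2}-C(1-y).
\end{align*}
Where $F^2\le1/C$ the last expression is nonnegative. Elsewhere $1-y=(F-aF')/F\le\eps\sqrt C$. So for small $\eps$ a psc family stays psc for all $\lambda$. For $\lambda=0$ we have $(1-F')/F^2=\eps^{-2}$. So for small $\eps$ the metric $g_{[0]}$ is psc for all $g$ in any given family of invariant metrics, psc or not.

Given families $g,g'$ of model metrics, we pass from $g=g_{[1]}$ to $g_{[0]}$, then along $((1-t)g+tg')_{[0]}$, and then back to $g'$. All these metrics are products near the boundary, and the boundary metric $\gamma_\lambda$ depends only on $\lambda$ and $\beta(s)$. By (B) we can attach at each time a long psc collar leading from $\gamma_\lambda$ back to $\gamma_1$. Reparameterizing the collars gives the homotopy.

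(ii) Take any family of model metrics and apply Lemma~\ref{straight} along $\mu$ or $\sigma$. Cut at the cylinder, whose cross-section is a product of two round spheres. Use (B) to change both radii to $1$, and attach the standard piece.
\end{proof}

\begin{lem}\label{circle}
Let $B\subset M\setminus N$ be an embedded ball, and let $M'$ be the result of surgery on $\mu\subset B$. Then the surgery map $\E_{\le\beta}(M)_\mu\to\E_{\le\beta}(M')$ is a weak equivalence. The same holds for $\Rp$ and any ball in $M$.
\end{lem}

\begin{proof}
Write $X$ and $X'$ for the spaces of metrics on $M$ and $M'$. By (C), the subspace $X_B$ of metrics equal to the torpedo on $B$ is weakly equivalent to $X$. Let $h_\mu$ and $h_\sigma$ be model metrics of angle $1$ that are standard along $\mu$ and $\sigma$. Replacing the torpedo by them gives maps $X_B\to X_\mu$ and $X_B\to X_\sigma$. These are weak equivalences by (C) and Lemma~\ref{models}(i). Their composites with the two surgery maps to $X'$ are homotopic, by Lemma~\ref{models}(i) for $B'$. The surgery map for $\sigma$ is a weak equivalence because $n-3\ge2$. Hence so is the one for $\mu$.
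\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{spaces} it suffices to show, for $\beta<1$, that the inclusion of $A=\E_{\le\beta}(M)$ in $X=\E_{\le1}(M)$ is a weak equivalence. We write the proof for connected $N$. In general the same construction is made on each component, and the dual spheres can be taken disjoint because $n\ge5$.

Use a chart of $N$ at a point $q$, together with $\tau$, to embed $B$ in $M$ with center $q$. Then $\mu$ is a meridian of $N$, and $\sigma$ bounds a disc $D\subset N\cap B$. Put $M'=(M\setminus B)\cup B'$. Since $M'$ is the result of surgery on $\mu$, it still contains $N$. Let $A'\subset X'$ be the corresponding spaces of metrics on $M'$.

We may assume that the dual sphere contains the normal disc bounded by $\mu$. The rest of the sphere is a disc in $M\setminus N$ with boundary $\mu$. The constant frame of $T_qN$ along $\mu$ extends to a normal framing of this disc, because the sphere has trivial normal bundle. So the framed circle $\mu$ is also the circle of Lemma~\ref{circle} for a second ball, which lies in $M\setminus N$. By (C) and that lemma, both maps
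\begin{equation}\label{pairs}
(X,A)\longleftarrow(X_\mu,A_\mu)\longrightarrow(X',A')
\end{equation}
are weak equivalences of pairs. Let $g_s$ be a family $(S,\partial S)\to(X,A)$. It is enough to show that its image under \eqref{pairs} deforms into $A'$.

\emph{Step 1: a small angle outside $D$.} Lower all angles slightly and apply Corollary~\ref{spine}. Now all angles are less than $1$. They are less than $\beta$ on $N\setminus\inn D$ for every $s$, and on all of $N$ for $s\in\partial S$. By compactness, $\beta$ can be replaced here by some $\beta_0<\beta$. Choose functions $\beta_s'$ with $\beta_{g_s}<\beta'_s<1$, such that $\beta'_s=\beta_0$ near $N\setminus\inn D$, and $\beta'_s\equiv\beta_0$ for $s\in\partial S$. Raise the angles to $\beta'_s$ by Lemma~\ref{raise}, and call the result $g_{s,0}$.

\emph{Step 2: a homotopy to a symmetric family.} Choose numbers $\beta(s)$, continuous in $s$, with $\max\beta'_s<\beta(s)<1$, and with $\beta(s)<\beta$ on $\partial S$. Raise the angle of $g_{s,0}$ to the constant $\beta(s)$. Then straighten at the point $q$ to create a cylinder around $q$. Rescale the metrics so that the cylinder has radius $1$, and expand the capped cylinder to fill $B$ by a radial isotopy. We obtain a homotopy of pairs $g_{s,t}$, $0\le t\le1$, with two properties:
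\begin{itemize}
\item the angle of each $g_{s,t}$ is less than $1$, and is a constant $\beta(s,t)$ near $\sigma$;
\item $g_{s,1}$ restricts to a model metric on $B$.
\end{itemize}

\emph{Step 3: surgery on $\sigma$.} Straighten the whole family $g_{s,t}$ along $\sigma$, which has codimension $3$. Before the circles are rescaled, the metric near $\sigma$ is the product of a metric $g_{\sigma,s,t}$ on $\sigma$ with a metric on $D^3$ that contains a cylinder $S^2(\eps)\times I$. Extend $g_{\sigma,s,t}+dx^2$ from a collar of $\partial D^{n-2}$ to a metric $\gamma_{s,t}$ on $D^{n-2}$, by interpolating with the Euclidean metric through a radial cutoff. The metrics $\gamma_{s,t}$ do not depend on $\eps$, so we may assume that $\gamma_{s,t}+g_{S^2(\eps)}$ is psc. Cut at the cylinder and glue in $D^{n-2}\times S^2$ with this metric. Then multiply the lengths of the circles by $\beta(s,t)$.

The new manifold is $M'$. The edge now has two components. If $x_\pm\in S^2$ are the fixed points of $O(2)$, suitably labeled, they are
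\[
(N\setminus D)\cup(D^{n-2}\times x_+)\qquad\text{and}\qquad D\cup(D^{n-2}\times x_-).
\]
The first is $N\subset M'$, and the second is $\Sigma$. The angle along $\Sigma$ is less than $1$. Raise it to $1$ by Lemma~\ref{raise}, using a $G$-invariant tube around $\Sigma$. The resulting metrics $g'_{s,t}$ are smooth along $\Sigma$ and lie in $X'$.

The angle of $g'_{s,t}$ along $N$ takes only the values that the angle of $g_{s,t}$ takes on $N\setminus\inn D$. So $g'_{s,t}$ is a homotopy of maps $(S,\partial S)\to(X',A')$, and $g'_{s,0}\in A'$ for \emph{all} $s$.

\emph{Step 4: comparison with surgery on $\mu$.} Every operation in Step 3 takes place in the interior of $B$ or $B'$, and preserves $G$-invariance when it is present. So $g'_{s,1}$ equals $g_{s,1}$ outside $B'$, and is a model metric of angle $\beta(s)$ on $B'$.

On the other hand, Lemma~\ref{models} deforms $g_{s,1}$, through model metrics on $B$, to a family that is standard along $\mu$. Its image under the surgery map also equals $g_{s,1}$ outside $B'$, and is a model metric of angle $\beta(s)$ on $B'$. By Lemma~\ref{models}(i) this image is homotopic to $g'_{s,1}$, without change of angle, and so as a map of pairs. Thus the image of $g_s$ under \eqref{pairs} is homotopic to $g'_{s,0}$, which lies in $A'$.
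\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
Each meridian bounds a normal disc of $N$, and also a disc in the new handle. Their union is a framed dual sphere in $M'$. So $\Rp_\beta(M')\simeq\Rp(M')$ by Theorem~\ref{main}. In $M$, each meridian is the circle $\mu$ of an embedded ball. So $\Rp(M')\simeq\Rp(M)$ by Lemma~\ref{circle}.
\end{proof}

\section{Angles larger than $2\pi$}

An edge metric is uniformly equivalent to a smooth metric and has bounded scalar curvature. So, with $c_n=4(n-1)/(n-2)$, the form
\[
Q_g(u)=\int_M\bigl(c_n|du|^2+\kappa(g)u^2\bigr)\,dV_g
\]
is bounded on $H^1(M)$. We write $\|u\|$ for the $H^1$-norm of a fixed smooth metric, and call $g$ \emph{coercive} if $Q_g(u)\ge c\|u\|^2$ for some $c>0$.

\begin{lem}\label{conformal}
A family of coercive edge metrics can be deformed to a psc family, without changing the angles, in such a way that its psc members stay psc.
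\end{lem}

\begin{proof}
Let $\mathcal P=-c_n\Delta_g+\kappa(g)$. For each $g$ we find a smooth function $v>0$, invariant near $N$, with $\mathcal Pv>0$ on $M$. This condition is open in $g$ and convex in $v$, so $v$ can then be chosen continuously over the family. The deformation is $(1-t+tv)^{4/(n-2)}g$.

Solve $\mathcal Pu=1$ in $H^1$. By coercivity and the De Giorgi--Moser theory, $u$ is positive and H\"older continuous, of exponent $\alpha\in(0,1)$ say. It is smooth off $N$. Near $N$ write $u=u_0+u_1$, where $u_0$ is the $O(2)$-average, so that $\mathcal Pu_0=1$ and $\mathcal Pu_1=0$. There $g=h^\psi$ for a smooth invariant metric $h$, and $\Delta_g=\Delta_h+\langle d\log\psi,d\,\cdot\,\rangle$ on invariant functions. So $u_0$ solves an elliptic equation with smooth coefficients, and is smooth. Further, $|u_1|\le Cr^\alpha$, and interior estimates at scale $r$ give $r|du_1|\le Cr^\alpha$. Put
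\[
v=u-\chi(r/\delta)u_1-\eps\chi_0(r^2+\delta^2)^{\alpha/4}.
\]
By \eqref{sub} and \eqref{radial}, we have $\mathcal Pv\ge1-C\eps$ on $\{r\ge2\delta\}$, and
\[
\mathcal Pv\ge1-C\eps+c\eps\delta^{\alpha/2-2}-C\delta^{\alpha-2}\qquad\text{on }\{r\le2\delta\}.
\]
Choose $\eps$ small, and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
By Proposition~\ref{spaces} it suffices to extend a given family $g_s\in\E_{\le\beta}(M)$, $s\in\partial S$, over $S$. We allow $\partial S=\emptyset$. Lower all angles slightly, and apply Lemma~\ref{lower} at a point of $N$. By Lemma~\ref{raise} we may then assume that all $g_s$ have the same angle function, and that it equals $1$ near a closed disc $D\subset N$. By convexity, extend the family over $S$ by edge metrics with this angle function, not necessarily psc. All the metrics are smooth on the connected open manifold $M_0=M\setminus(N\setminus\inn D)$.

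By Lemma~\ref{conformal} it is enough to deform this family so that it becomes coercive, while the members over $\partial S$ stay coercive. The intermediate metrics over $\partial S$ and the final ones must be edge metrics of angle at most $\beta$.

For any measurable $V\subset M$, the Sobolev inequality gives
\begin{equation}\label{sobolev}
\int_Vu^2\le C\operatorname{vol}(V)^{2/n}\|u\|^2 .
\end{equation}
So there are $c_0,C_0>0$ and a compact set $K\subset M\setminus N$, the complement of a thin tube, such that
\[
Q_{g_s}(u)\ge c_0\|u\|^2\quad(s\in\partial S),\qquad Q_{g_s}(u)\ge c_0\|u\|^2-C_0\int_Ku^2\quad(s\in S).
\]
Let $\{p_i\}$ be a maximal $\ell$-separated subset of $K$, for small $\ell$. Choose $g_s$-normal coordinates $x$ at each $p_i$, continuously in $s$. Let $B_i=\{|x|\le\eps\}$, where $\eps=\eta\ell$ and $\eta$ is small. The doubled balls are disjoint, and their union has volume at most $C\eta^n$. The Poincar\'e inequality on the balls of radius $\ell$ gives
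\begin{equation}\label{poincare}
\int_Ku^2\le C_\eta\Bigl(\sum_i\int_{B_i}u^2+\ell^2\|u\|^2\Bigr),
\end{equation}
with $C_\eta$ independent of $\ell$.

\emph{Step 1: flattening.} Deform $g_s$ to $g_s+t\chi(|x|/\eps)(\eucl-g_s)$ on each doubled ball. The metric changes by $O(\eps^2)$, and $\kappa$ changes by $O(1)$. By \eqref{sobolev}, $Q$ changes by at most $C\eta^2\|u\|^2$. Fix $\eta$ so that $C\eta^2\le c_0/4$.

\emph{Step 2: inserting excess angle.} Now $B_i$ is a Euclidean ball in $\R^{n-2}\times\R^2$. Let $0\le\zeta\le1$ be a radial bump function supported in the open unit ball, with $\zeta(0)>0$. On $B_i$ use the metric $\eucl^\psi$ with $\psi=1+t\zeta(x/\eps)$. By \eqref{psi},
\[
\kappa\,dV=t\eps^{-2}Z(x/\eps)\,dx,\qquad Z=-2\bigl(\Delta\zeta+r^{-1}\partial_r\zeta\bigr).
\]
Moreover
\[
\int_{\R^n}Z=4\pi\int_{\R^{n-2}\times0}\zeta>0 .
\]
By the Poincar\'e inequality, $\int Zu^2\ge c\int u^2-C\int|du|^2$ on the unit ball. After rescaling, we see that $Q$ increases by at least
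\[
c\,t\eps^{-2}\sum_i\int_{B_i}u^2-Ct\|u\|^2,
\]
with constants independent of $\ell$. Let $t$ run up to a fixed $t_0\in(0,\beta-1]$ with $Ct_0\le c_0/4$. The members over $\partial S$ stay coercive. By \eqref{poincare}, all members are coercive at $t=t_0$ if $\ell$ is small enough. We fix such an $\ell$.

\emph{Step 3: moving the new edges onto $N$.} Choose disjoint balls $B_i^0\subset M_0$ centered on $\inn D$, in charts compatible with $\tau$ as in Section~4. Use the disc theorem, isotopy extension, and the contractibility of $S$. They give a family of compactly supported diffeotopies of $M_0$ that carry each $B_i^0$ to $B_i$ and match the coordinates up to scale. We first pull $g_s$ back along these diffeotopies, and then perform the pulled back Steps 1 and 2. Coercivity is unaffected, and all singular points now lie on $N$, with angle at most $\beta$.

It remains to restore $O(2)$-invariance. Consider the family over $S\cup(\partial S\times I)$ that consists of the final metrics and the deformation over $\partial S$. Its members are edge metrics near $N\setminus\inn D$ and near the singular points inserted in Step 2. They are smooth near the rest of $N$.

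Apply the first step of the proof of Lemma~\ref{straight} with $P=N$, with $A_s$ normalized on $\R^2$ so that $\det U_s=1$. It makes the metrics invariant on $TM|_N$ at their smooth points. It is the identity near the points of $N$ around which they are already invariant, and we take it to be the identity near the singular points. Let $\hat g$ be the $O(2)$-average of $g$ near $N$. Then $\hat g-g$ is smooth and $O(r)$, and vanishes near the singular points. Replace $g$ by $g+\chi(r/\delta)(\hat g-g)$. This is an edge metric of angle at most $\beta$, and the original family over $\partial S$ is unchanged.

This replacement changes the metric by $O(\delta)$, and $\kappa$ by $O(\delta^{-1})$ on $\{r\le2\delta\}$. The embedding $H^1\subset L^8$ on the normal discs gives
\[
\int_{r\le2\delta}u^2\le C\delta^{3/2}\|u\|^2 .
\]
So $Q$ changes by at most $C\delta^{1/2}\|u\|^2$, and the family is still coercive for small $\delta$. Lemma~\ref{conformal} completes the proof.
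\end{proof}

\end{document}
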